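# Sharp counting and inverse counting lemmas for the tree and path distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böker proved by compactness that two graphs are close in tree distance if and only if their tree homomorphism densities are close, and he asked for quantitative versions. We prove the counting lemma he proposed, with the optimal constant $e(F)$. For the converse, we show that trees on $\exp(\varepsilon^{-2/3+o(1)})$ vertices are necessary and sufficient to force distance at most $\varepsilon$. We also determine, up to constant factors, the required number of rounds of colour refinement, and the required length and number of bits of precision for paths.

## 1. Introduction

A graphon is a symmetric measurable function $W:[0,1]^2\to[0,1]$, and $T_W$ is its integral operator on real $L^2[0,1]$. An operator $S$ with $S1=S^*1=1$ is *Markov* if it preserves nonnegativity, and *signed Markov* if $\|S\|\le1$. Böker [1] defined the two tree distances and the path distance by

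$$\delta^{\mathcal T}_\square(U,W)=\inf_{S\text{ Markov}}\ \sup_{0\le f,g\le1}|\langle f,(T_US-ST_W)g\rangle|,$$

$$\delta^{\mathcal T}_2(U,W)=\inf_{S\text{ Markov}}\|T_US-ST_W\|,\qquad \delta^{\mathcal P}(U,W)=\inf_{S\text{ signed Markov}}\|T_US-ST_W\|.$$

He showed that these are pseudometrics, that $\delta^{\mathcal T}_\square\le\delta^{\mathcal T}_2$ and $\delta^{\mathcal P}\le\delta^{\mathcal T}_2$, and that they extend the corresponding matrix distances of finite graphs. We identify a graph with its step graphon. With $t$ denoting homomorphism density, put

$$\operatorname{gap}(F)=|t(F,U)-t(F,W)|.$$

### Previous results

Two graphs have equal tree counts exactly when they are fractionally isomorphic (Tinhofer [12], Dvořák [5]). Grebík and Rocha [6] extended this to graphons, and Dell, Grohe and Rattan [4] proved an analogue for paths. The main theorem of [1] is the following approximate version, for either tree distance $\delta$.

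* **Counting.** For every tree $F$ and $\varepsilon>0$ there is $\eta>0$ such that $\delta(U,W)\le\eta$ implies $\operatorname{gap}(F)\le\varepsilon$.
* **Inverse counting.** For every $\varepsilon>0$ there are $k$ and $\eta>0$ such that, if $\operatorname{gap}(F)\le\eta$ for all trees on at most $k$ vertices, then $\delta(U,W)\le\varepsilon$.

The same paper proves inverse counting for paths and $\delta^{\mathcal P}$. These three proofs use compactness and give no bounds. The explicit inequality $\operatorname{gap}(P)\le e(P)\delta^{\mathcal P}$ is proved there for paths. In [1, §8], Böker asks whether the factor $e(F)$ also works for trees, and asks for quantitative inverse lemmas. For the cut distance and arbitrary graphs $F$, such bounds are classical [3, 9].

Böker, Levie, Huang, Villar and Morris [2] extended the equivalence to Weisfeiler–Leman metrics and message-passing networks, again in $\varepsilon$–$\delta$ form; see also [13]. There are also bounds on the depth and size of patterns needed to distinguish two $n$-vertex graphs exactly [7, 8, 10]. Those bounds depend on $n$ and do not concern distances. To my knowledge, the statements in [1] are the best previously known on Böker's questions.

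### New results

**Theorem A (counting).** For every tree $F$ and all graphons $U,W$,
$$|t(F,U)-t(F,W)|\le e(F)\,\delta^{\mathcal T}_\square(U,W).$$

The constant is optimal for every tree: take $U\equiv1$ and $W\equiv1-s$, which have distance $s$, and let $s\to0$.

In the next three theorems, $h$ is any positive integer. Each part (i) holds for all graphons. Each part (ii) is witnessed by two finite simple graphs of the same order.

**Theorem B (trees of bounded size).**

(i) Let $k=(2h)^{19h}$. If $\operatorname{gap}(F)\le2^{-k}$ for all trees on at most $k$ vertices, then $\delta_2^{\mathcal T}\le44h^{-3/2}$.

(ii) There is a pair with $\delta_\square^{\mathcal T}\ge h^{-3/2}/4000$ such that $\operatorname{gap}(F)=0$ for all trees with at most $2^h$ edges, and $\operatorname{gap}(F)\le(4/7)^{2^h}$ for all trees.

**Theorem C (trees of bounded radius).**

(i) If $\operatorname{gap}(F)=0$ for all trees of radius at most $h$, then $\delta_2^{\mathcal T}\le40h^{-3/2}$.

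(ii) The pair in Theorem B(ii) satisfies this hypothesis.

For graphs of equal order, the hypothesis says that $h$ rounds of colour refinement do not distinguish them [4, 5]. So the largest tree distance that $h$ rounds can miss is $\Theta(h^{-3/2})$.

**Theorem D (paths).**

(i) If $\operatorname{gap}(P)\le(3h)^{-2h}$ for all paths on at most $h$ vertices, then $\delta^{\mathcal P}\le41h^{-3/2}$.

(ii) There is a pair with $\delta^{\mathcal P}\ge h^{-3/2}/160$ such that $\operatorname{gap}(P)=0$ for all paths with at most $4h+2$ edges, and $\operatorname{gap}(P)\le(4h)^{-2h}$ for all paths.

Taking $h$ of order $\varepsilon^{-2/3}$ bounds the optimal parameters $k,\eta$ in inverse counting as $\varepsilon\to0$. For either tree distance, both $\log k$ and $\log\log(1/\eta)$ lie between
$$\Omega(\varepsilon^{-2/3})\quad\text{and}\quad O(\varepsilon^{-2/3}\log(1/\varepsilon)).$$
Thus the exponent $2/3$ is sharp; I do not know whether the logarithmic factor is needed. For paths,
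$$k=\Theta(\varepsilon^{-2/3}),\qquad \log(1/\eta)=\Theta(\varepsilon^{-2/3}\log(1/\varepsilon)).$$

The proofs adapt several classical devices: Bernstein–Durrmeyer operators, the energy bound behind Frieze–Kannan regularity, the averaging of nested projections used for quasicentral approximate units, the Lanczos recurrence, and sign rounding as in Grothendieck's inequality. Hiding a sign behind a chain of gadgets is in the spirit of the Cai–Fürer–Immerman construction.

## 2. Notation

Let $R$ be a rooted tree, and let $R_1,\dots,R_n$ be the subtrees at the children of its root. Define
$$R^W=\prod_{i=1}^nT_WR_i^W,$$
where the empty product is $1$. Then $0\le R^W\le1$ and $\int R^W=t(R,W)$.

Every Markov operator has the form $Sg(x)=\mathbb E[g(y)\mid x]$ for a coupling $(x,y)$ of two uniform variables. In particular, it preserves integrals and contracts every $L^p$.

Write $[f]=\|f_+\|_\infty+\|f_-\|_\infty$. For Markov $S$ we have $[Sf]\le[f]$. Given $U,W,S$, put
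$$E=T_US-ST_W,\qquad \delta_S=\sup_{0\le f,g\le1}|\langle f,Eg\rangle|.$$
Splitting into positive and negative parts gives
$$|\langle f,Eg\rangle|\le\delta_S[f][g].\tag{1}$$

## 3. Proof of Theorem A

Let $d=T_W1$ be the degree function.

**Lemma 1.** For any two rooted trees $R,\tilde R$, we have $[R^W-\tilde R^W]\le1$.

*Proof.* We may assume that the root degree $n$ of $R$ is at most that of $\tilde R$. Put $b_l=T_WR_l^W$, $\mu_l=\int R_l^W$ and $M=\prod_l\mu_l$. Then $b_l\le\mu_l$ and $0\le d-b_l\le1-\mu_l$. Hence $R^W-\tilde R^W\le M$. Also $\tilde R^W\le d^n$, so
$$\tilde R^W-R^W\le\sum_{l=1}^n b_1\cdots b_{l-1}(d-b_l)d^{n-l}\le\sum_{l=1}^n\mu_1\cdots\mu_{l-1}(1-\mu_l)=1-M.\qquad\square$$

We prove by induction on $e(R)$ that, for all $U,W$ and all Markov $S$,
$$\|(R^U-SR^W)_+\|_1\le e(R)\,\delta_S.\tag{2}$$
Replacing $(U,W,S)$ by $(W,U,S^*)$ leaves $\delta_S$ unchanged, so (2) implies Theorem A.

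The case $e(R)=0$ is trivial. Otherwise, let the root have $n\ge1$ children, and set
$$e_i=e(R_i),\quad G_i=R_i^W,\quad s_i=1-\int G_i,\quad a_i=T_UR_i^U,\quad b_i=T_WG_i,\quad\beta_i=Sb_i.$$
The left side of (2) is at most $\mathrm I+\mathrm{II}$, where
$$\mathrm I=\Big\|\Big(\prod a_i-\prod\beta_i\Big)_+\Big\|_1,\qquad \mathrm{II}=\Big\|\Big(\prod\beta_i-S\prod b_i\Big)_+\Big\|_1.$$
The term II arises because $S$ is not multiplicative. We show that the slack in the estimate for I absorbs it.

**Step 1: the term I.** Put
$$\kappa_i=\int_0^1\prod_{j\ne i}(1-r+r\beta_j)\,dr.$$
Differentiating the product along the segment from $a$ to $\beta$, and using $0\le a_j\le1$, gives
$$\prod a_i-\prod\beta_i\le\sum_i\kappa_i(a_i-\beta_i)_+.$$
We have $a_i-\beta_i=EG_i+T_U(R_i^U-SG_i)$. Pair this identity with $\phi=\kappa_i\mathbf 1_{\{a_i>\beta_i\}}$. Since $0\le T_U\phi\le\|\kappa_i\|_1$, (1) and the induction hypothesis give
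$$\mathrm I\le\delta_S\sum_i\big(\|\kappa_i\|_\infty+e_i\|\kappa_i\|_1\big).\tag{3}$$

**Step 2: reducing II to covariances.** For $i\ne j$, let $v_{ij}=b_i-b_j+s_i-s_j$. Then
$$v_{ij}(y)=-\int(1-W(y,z))(G_i-G_j)(z)\,dz,$$
and therefore
$$|v_{ij}|\le1-d,\qquad[v_{ij}]\le\|G_i-G_j\|_1\le s_i+s_j.\tag{4}$$
For $|t|\le1$ define
$$\omega_{ij}(t)=\int_0^1r\prod_{l\ne i,j}\big(1-r\max(s_l,|t|)\big)\,dr,$$
and set $\chi_{ij}(y)=\int_0^{v_{ij}(y)}\omega_{ij}(t)\,dt$.

Fix $x$, and sample $y,y'$ independently from the conditional law given $x$. For a function $u$, write $\Delta u=u(y)-u(y')$ and $u^\theta=\theta u(y)+(1-\theta)u(y')$. Let
$$Z_l=(1-r)\beta_l(x)+rb_l,\qquad\Phi(r)=\mathbb E\prod_lZ_l(y).$$
Then $\Phi(0)-\Phi(1)=(\prod\beta_i-S\prod b_i)(x)$. Since $\beta_i(x)=\mathbb E\,b_i(y)$,
$$\Phi'(r)=\sum_i\operatorname{Cov}\Big(b_i,\prod_{l\ne i}Z_l\Big)
=\frac12\sum_i\mathbb E\Big[\Delta b_i\,\Delta\prod_{l\ne i}Z_l\Big]
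=r\sum_{i<j}\mathbb E\Big[\Delta b_i\,\Delta b_j\int_0^1\prod_{l\ne i,j}Z_l^\theta\,d\theta\Big].$$

We have $b_l\le1-s_l$ and, by (4), $b_l+|v_{ij}|\le1$. Both inequalities survive convex combinations, so
$$0\le Z_l^\theta\le1-r\max(s_l,|v_{ij}^\theta|).$$
Also $-\Delta b_i\Delta b_j\le\frac14(\Delta b_i-\Delta b_j)^2=\frac14(\Delta v_{ij})^2$. Integrating over $r$ gives
$$\Phi(0)-\Phi(1)\le\frac14\sum_{i<j}\mathbb E\Big[(\Delta v_{ij})^2\int_0^1\omega_{ij}(v_{ij}^\theta)\,d\theta\Big]=\frac14\sum_{i<j}\mathbb E[\Delta v_{ij}\,\Delta\chi_{ij}].$$
The right side is nonnegative. Put $L=I-S^*S$. Integrating over $x$ gives
$$\mathrm{II}\le\frac12\sum_{i<j}\langle\chi_{ij},Lv_{ij}\rangle.\tag{5}$$

**Step 3: bounding the covariances.** Apply the induction hypothesis, in both directions, to
$$LG_i=(G_i-S^*R_i^U)+S^*(R_i^U-SG_i).$$
This gives $\|(LG_i)_+\|_1\le2e_i\delta_S$. Moreover $\int LG_i=0$. For bounded $\chi$, the values of $T_W\chi$ lie in the interval $[-\|\chi_-\|_1,\|\chi_+\|_1]$, which has length $\|\chi\|_1$. Hence
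$$|\langle T_W\chi,LG_i\rangle|\le2e_i\delta_S\|\chi\|_1.$$

We have $L1=0$ and $LT_W-T_WL=S^*E-E^*S$. With $H=G_i-G_j$, it follows that
$$\langle\chi,Lv_{ij}\rangle=\langle\chi,LT_WH\rangle=\langle T_W\chi,LH\rangle+\langle S\chi,EH\rangle-\langle SH,E\chi\rangle.$$
By (1) and Lemma 1, each of the last two terms has absolute value at most $\delta_S[\chi]$. So (5) yields
$$\mathrm{II}\le\delta_S\sum_{i<j}\big([\chi_{ij}]+(e_i+e_j)\|\chi_{ij}\|_1\big).\tag{6}$$

**Step 4: summing.** Note that $\chi_{ji}=-\chi_{ij}$ and $e(R)=n+\sum_i e_i$. By (3) and (6), it suffices to prove
$$\sum_i\|\kappa_i\|_\infty+\sum_{i<j}[\chi_{ij}]\le n,\qquad\|\kappa_i\|_1+\sum_{j\ne i}\|\chi_{ij}\|_1\le1\quad\text{for each }i.\tag{7}$$
Both are trivial for $n=1$, so let $n\ge2$.

Put $w_{ij}=\omega_{ij}(0)=\max\omega_{ij}$. By (4), $[\chi_{ij}]\le w_{ij}(s_i+s_j)$. Consider independent events of probabilities $rs_j$, for $j\ne i$. The probability that at most one of them occurs is
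$$\prod_{j\ne i}(1-rs_j)+\sum_{j\ne i}rs_j\prod_{l\ne i,j}(1-rs_l)\le1.$$
Integrate over $r$ and use $\beta_j\le1-s_j$. This gives $\|\kappa_i\|_\infty+\sum_{j\ne i}s_jw_{ij}\le1$. Summing over $i$ proves the first part of (7).

For the second part, let $\kappa(t)=\int_0^1(1-r+rt)^{n-1}dr$. This function is increasing and convex on $[0,1]$, and $\beta_j\le Sd$. By Jensen's inequality,
$$\|\kappa_i\|_1\le\int\kappa(Sd)\le\int\kappa(d).$$
By (4),
$$|\chi_{ij}|\le\int_0^{1-d}\!\!\int_0^1r(1-rt)^{n-2}\,dr\,dt=\frac{1-\kappa(d)}{n-1}.$$
Adding these bounds proves the second part of (7), and hence Theorem A. $\square$

## 4. The upper bounds

Let $\Omega=X\sqcup Y$ consist of two copies of $[0,1]$, so that $\Omega$ has measure $2$. On $L^2(\Omega)$ put
$$T=T_U\oplus T_W,\qquad\sigma=\mathbf 1_X-\mathbf 1_Y.$$
The operator $T$ has norm at most $1$ as a map $L^2\to L^2$, $L^2\to L^\infty$ and $L^\infty\to L^\infty$. Its Hilbert–Schmidt norm satisfies $\|T\|_{HS}^2\le2$. For a rooted tree $R$, let $R^\Omega$ equal $R^U$ on $X$ and $R^W$ on $Y$. Then $|\langle\sigma,R^\Omega\rangle|=\operatorname{gap}(R)$.

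Suppose $Q$ is self-adjoint and $Q1=1$. Let $S_Q:L^2(Y)\to L^2(X)$ be twice its off-diagonal block, and put $q=Q\sigma$. Then
$$S_Q1=1-q|_X,\qquad S_Q^*1=1+q|_Y,\qquad\|T_US_Q-S_QT_W\|\le2\|TQ-QT\|.\tag{8}$$
We therefore look for $Q$ that nearly commutes with $T$ and nearly annihilates $\sigma$. In this section, inequalities between operators refer to the positive semidefinite order.

### 4.1 Almost commuting averages

We use the Cotlar–Stein lemma [11, Ch. VII]: if $\sum_j\|C_i^*C_j\|^{1/2}\le A$ and $\sum_j\|C_iC_j^*\|^{1/2}\le A$ for every $i$, then $\|\sum_jC_j\|\le A$.

**Lemma 2.** Let $Q_1,\dots,Q_h$ be self-adjoint operators with $0\le Q_j\le I$. Suppose that
$$\|(I-Q_j)TQ_i\|\le2h^{-3}\quad\text{and}\quad\|(I-Q_j)Q_iT\|\le2h^{-3}\qquad\text{for }i<j.\tag{9}$$
Then the average $Q$ of some nonempty subfamily satisfies $\|TQ-QT\|\le20h^{-3/2}$.

*Proof.* Let $C_j=Q_jT(I-Q_j)$, so that $Q_jT-TQ_j=C_j-C_j^*$. For $i<j$,
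$$C_jC_i^*=Q_jT\big[(I-Q_j)TQ_i-(I-Q_j)Q_iTQ_i\big],$$
$$C_j^*C_i=\big[(I-Q_j)TQ_iT-(I-Q_j)T(I-Q_j)Q_iT\big](I-Q_i).$$
By (9), both have norm at most $4h^{-3}$.

Call $j$ *bad* if $\lambda_j:=\|C_j\|>3h^{-1/2}$. Since $C_j$ is compact, for each bad $j$ there are unit vectors $u_j,v_j$ with $C_j^*u_j=\lambda_jv_j$. Put $w=TQ_ju_j$, so that $(I-Q_j)w=\lambda_jv_j$. Then
$$\lambda_j^2=\|(I-Q_j)w\|^2\le\langle w,(I-Q_j)w\rangle=\lambda_j\langle Q_ju_j,Tv_j\rangle,$$
and so $\|Tv_j\|\ge\lambda_j$.

For distinct bad $i,j$ we have $|\langle v_i,v_j\rangle|\le4h^{-3}/(\lambda_i\lambda_j)\le4/(9h^2)$. The Gram matrix of these vectors thus has norm at most $2$. Hence
$$\sum_{j\text{ bad}}\|Tv_j\|^2\le2\|T\|_{HS}^2\le4,$$
and at most $4h/9$ indices are bad.

Let $J$ be the set of remaining indices, so $|J|\ge h/2$. The Cotlar–Stein lemma gives
$$\Big\|\sum_{j\in J}C_j\Big\|\le3h^{-1/2}+h\cdot2h^{-3/2}=5h^{-1/2}.$$
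Averaging over $J$ proves the lemma. $\square$

### 4.2 Proof of Theorem C(i)

The functions $R^\Omega$ with $R$ of height less than $j$ span a unital algebra of bounded functions. Its $L^2$-closure is $L^2$ of the $\sigma$-algebra it generates. So the orthogonal projection $Q_j$ onto this closure is a conditional expectation.

The ranges of the $Q_j$ are nested, and $T$ maps the range of $Q_j$ into that of $Q_{j+1}$. Thus both norms in (9) vanish. By hypothesis, $Q_j\sigma=0$ for $j\le h$. For the operator $Q$ given by Lemma 2, (8) shows that $S_Q$ is Markov and that $\delta_2^{\mathcal T}\le40h^{-3/2}$. $\square$

### 4.3 Proof of Theorem B(i)

We replace the conditional expectations by operators of controlled complexity. For $f$ in the span of the functions $R^\Omega$, define
$$\|f\|_*=\inf\Big\{\sum_R|c_R|2^{e(R)}:\ f=\sum_Rc_RR^\Omega\text{ (a finite sum)}\Big\}.$$
Gluing roots gives $\|fg\|_*\le\|f\|_*\|g\|_*$, and attaching a new root gives $\|Tf\|_*\le2\|f\|_*$. We have $\operatorname{gap}(R)\le2^{e(R)-k}$, by hypothesis if $e(R)<k$ and trivially otherwise. Hence
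$$|\langle\sigma,f\rangle|\le2^{-k}\|f\|_*.\tag{10}$$

**Lemma 3.** Let $f_1,\dots,f_m:\Omega\to[-1,1]$ satisfy $\|f_i\|_*\le A$. Let $N$ be a positive integer, and put $B=(1+A)^{mN}$. There is a self-adjoint operator $Q$ with a nonnegative kernel such that $Q1=1$, $0\le Q\le I$, and
$$\|(I-Q)f_i\|_2^2\le2/N,\qquad\|Q\sigma\|_1\le2^{-k}B,\qquad\|Qg\|_*\le B\|g\|_\infty\ \text{ for all bounded }g.$$

*Proof.* For $\omega\in\{\pm1\}^{m\times N}$, let $p_\omega=\prod_{i,l}\frac12(1+\omega_{il}f_i)$. These functions are nonnegative, they sum to $1$, and $\sum_\omega\|p_\omega\|_*\le B$. Omitting those that vanish almost everywhere, set
$$Qg=\sum_\omega\frac{\langle p_\omega,g\rangle}{\langle p_\omega,1\rangle}\,p_\omega.$$
Then $Q\ge0$ and $Q1=1$. The coefficients are bounded by $\|g\|_\infty$, which gives the bound on $\|Qg\|_*$. By (10), $\|Q\sigma\|_1\le\sum_\omega|\langle p_\omega,\sigma\rangle|\le2^{-k}B$.

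For every $f\in L^2(\Omega)$,
$$\langle f,(I-Q)f\rangle=\min_{(c_\omega)}\sum_\omega\int p_\omega(f-c_\omega)^2.$$
In particular $Q\le I$. For $f=f_i$, choose $c_\omega=\frac1N\sum_l\omega_{il}$. Under the distribution $(p_\omega(z))_\omega$, this is an average of $N$ independent signs with mean $f_i(z)$. The minimum is therefore at most $2/N$. Finally, $(I-Q)^2\le I-Q$. $\square$

**Constructing the operators.** Put $\gamma=h^{-3}$ and $N=4h^{12}$, and define
$$B_1=1,\qquad B_j=(3h^3B_{j-1})^{16h^{19}}.$$
We construct $Q_1,\dots,Q_h$ satisfying (9), with $Q_j$ obtained from Lemma 3 for some $B\le B_j$. For $Q_1$, take $m=0$.

Suppose $Q_1,\dots,Q_{j-1}$ have been constructed. Let $K$ be one of the operators $TQ_i$ or $Q_iT$ with $i<j$. Each $Q_i$ contracts $L^2$ and $L^\infty$, so both $K$ and $K^*$ have norm at most $1$ from $L^2$ to $L^\infty$. Since $\|K\|_{HS}^2\le2$, at most $2\gamma^{-2}$ singular values of $K$ exceed $\gamma$.

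Take orthonormal right singular vectors for these singular values. Each has the form $g=K^*u/\lambda$ with $\|u\|_2=1$ and $\lambda>\gamma$, so $\|g\|_\infty\le h^3$. Consequently
$$\|Kg\|_\infty\le1,\qquad\|Kg\|_*\le2h^3B_{j-1}.$$

Let $Q_j$ be given by Lemma 3, applied to all these functions $Kg$ for all choices of $K$. There are $m\le4h^7$ functions, so $mN\le16h^{19}$ and $B\le B_j$. Splitting the singular value decomposition of $K$ at $\gamma$ gives
$$\|(I-Q_j)K\|\le\gamma+\big(2\gamma^{-2}\cdot2/N\big)^{1/2}=2\gamma.$$
This is (9).

The numbers $\ell_j=\log_2(3h^3B_j)$ satisfy $\ell_1\le17h^{19}$ and $\ell_j\le17h^{19}\ell_{j-1}$. Thus $\ell_h\le(17h^{19})^h\le k$. For the average $Q$ given by Lemma 2, the function $q=Q\sigma$ therefore satisfies
$$|q|\le1,\qquad\|q\|_1\le2^{-k}B_h\le\theta:=\frac1{3h^3}.$$

**Correcting the marginals.** Identify $S_Q$ with its nonnegative kernel, and put
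$$S'(x,y)=\frac{S_Q(x,y)}{(1+|q(x)|)(1+|q(y)|)}.$$
By (8), the marginals of $S_Q$ are at most $2$ and those of $S'$ are at most $1$. Hence
$$\|S_Q-S'\|_{L^1}\le\iint S_Q(x,y)\big(|q(x)|+|q(y)|\big)\le2\theta.$$

Let $a(x)$ and $a'(y)$ be the amounts by which the marginals of $S'$ fall short of $1$. Then $\int a=\int a'\le3\theta$. Define
$$S(x,y)=S'(x,y)+\frac{a(x)a'(y)}{\int a},$$
omitting the last term if $\int a=0$. This is the kernel of a Markov operator, and $\|S-S_Q\|_{L^1}\le5\theta$.

The kernels of $T_U(S-S_Q)$ and $(S-S_Q)T_W$ are bounded by $2$ in absolute value and have $L^1$-norm at most $5\theta$. Each thus has Hilbert–Schmidt norm at most $\sqrt{10\theta}$. By (8) and Lemma 2,
$$\|T_US-ST_W\|\le40h^{-3/2}+2\sqrt{10\theta}\le44h^{-3/2}.\qquad\square$$

### 4.4 Proof of Theorem D(i)

Orthonormalising $1,T1,T^21,\dots$ gives vectors $\phi_0=1/\sqrt2,\phi_1,\dots$ that satisfy the Lanczos recurrence
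$$\beta_{i+1}\phi_{i+1}=T\phi_i-\alpha_i\phi_i-\beta_i\phi_{i-1}.$$
Here $|\alpha_i|\le1$, $0\le\beta_i\le1$ and $\beta_0=0$, and the process stops if $\beta_{i+1}=0$. Let $n\le h$ be maximal with $\beta_1,\dots,\beta_{n-1}>h^{-3/2}$. For $j\le n$, let $Q_j$ be the orthogonal projection onto the span of $\phi_0,\dots,\phi_{j-1}$.

If $n=h$, both norms in (9) vanish, and we take $Q$ from Lemma 2. If $n<h$, take $Q=Q_n$, for which $\|TQ-QT\|\le2\beta_n\le2h^{-3/2}$. In both cases $Q1=1$, $0\le Q\le I$ and $\|TQ-QT\|\le20h^{-3/2}$.

For $i<n$, the recurrence gives $\phi_i=\sum_{r\le i}c_rT^r1$ with $\sum_r|c_r|\le(3h^{3/2})^i$. The number $|\langle\sigma,T^r1\rangle|$ is the gap of the path with $r$ edges. Hence
$$\|Q\sigma\|_2\le\sqrt h\,(3h^{3/2})^{h-1}(3h)^{-2h}\le h^{-3/2}/9.$$

The operator $S_Q$ is a block of $2Q-I$, so it is a contraction. Let $\Pi$ be the projection onto the constants in $L^2[0,1]$. Then $S=\Pi+(I-\Pi)S_Q(I-\Pi)$ is signed Markov, and
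$$S_Q-S=(S_Q\Pi-\Pi)+(\Pi S_Q-\Pi)(I-\Pi).$$
By (8), this difference has norm at most $2\|Q\sigma\|_2$. Therefore $\|T_US-ST_W\|\le(40+\frac49)h^{-3/2}$. $\square$

## 5. The lower bounds

### 5.1 The construction

Put $p=1/(4h)$ and $c=1/14$. Choose a rational $b>0$ with $p/2\le b^2\le3p/4$; then $b<1/2$. Take a finite probability space with independent coordinates $\tau,\xi,y_0,\dots,y_h$, where $\tau\in\{1,\dots,h,\infty\}$ and the other coordinates are uniform signs. For $1\le j\le h$, let $f_j=\xi\mathbf 1_{\{\tau=j\}}$. We use two models.

* **Tree model:** $\Pr(\tau=j)=p(1-p)^{j-1}$ and $g_j=\mathbf 1_{\{\tau=j\}}-p\mathbf 1_{\{\tau\ge j\}}$.
* **Path model:** $\Pr(\tau=j)=p$ and $g_j=f_j$.

In both models, set
$$z_0=1+f_1,\qquad z_j=g_j+f_{j+1}\ \ (0<j<h),\qquad z_h=g_h.$$
For points $a,a'$ of the probability space, define
$$W_\pm(a,a')=\frac12+c\sum_{j=0}^h\big(y_j(a)z_j(a')+z_j(a)y_j(a')\big)\pm cb\,y_h(a)y_h(a').$$
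Pointwise, $\sum|f_j|\le1$ and $\sum|g_j|\le5/4$. So $\sum|z_j|\le13/4$, and $0<W_\pm<1$. Representing the points by intervals, we regard $U=W_+$ and $W=W_-$ as step graphons. Their operators are
$$T_\pm u=\tfrac12\mathbb Eu+c\sum_j\big(y_j\mathbb E[z_ju]+z_j\mathbb E[y_ju]\big)\pm cb\,y_h\mathbb E[y_hu].\tag{11}$$
In particular, $T_\pm1=\frac12+cy_0\le4/7$.

The idea of the tree model is that the sign $\pm$ is reached only along the chain $y_0,f_1,g_1,y_1,f_2,\dots,y_h$. Passing from $f_j$ to $g_j$ requires squaring, which doubles the size of a tree. But $f_j^2=|f_j|$, so this step hardly increases the error of a coupling.

**Reduction to finite graphs.** All weights and values are rational. Choose $n$ so that every $n_a=n\Pr(a)$ is an even integer and every $n_{a'}W_\pm(a,a')$ is an integer. Replace each point $a$ by a class of $n_a$ vertices. Using regular graphs within classes and biregular graphs between classes, give every vertex of class $a$ exactly $n_{a'}W_\pm(a,a')$ neighbours in class $a'$. Call the resulting simple graphs $G_\pm$.

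The operator $A$ that averages over classes is Markov, and $T_{G_\pm}A=AT_{W_\pm}$. So $G_\pm$ has distance zero from $W_\pm$ in all three pseudometrics. By Theorem A, it also has the same tree densities. It therefore suffices to prove the lower bounds for $W_\pm$.

### 5.2 Densities in the tree model

Consider monomials in the symbols $y_j,g_j,f_j$. Give $y_j$ and $g_j$ weight $2^j$, and give $f_j$ weight $2^{j-1}$. The weight of a monomial is the sum of the weights of its factors.

**Lemma 4.** Let $1\le j\le h$. Suppose a monomial $u$ contains no symbol of weight at least $2^j$, and contains $f_j$ at most once. Then $\mathbb E[y_ju]=\mathbb E[z_ju]=0$.

*Proof.* The sign $y_j$ is independent of $u$, which gives the first equality. The function $z_j$ is supported on $\{\tau\ge j\}$. On this event, $f_i=0$ and $g_i=-p$ for all $i<j$. So there $u$ equals $u'$ or $u'f_j$, where $u'$ depends only on the signs $y_i$. The second equality follows from $\mathbb Ez_j=\mathbb E[z_jf_j]=0$. $\square$

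Let $V_n$ be the span of the monomials of weight at most $n$. Then $V_nV_{n'}\subseteq V_{n+n'}$ and $y_j,z_j\in V_{2^j}$. Lemma 4 applies to every monomial of weight less than $2^j$. By (11), for $n<2^h$ the operators $T_+$ and $T_-$ agree on $V_n$ and map it into $V_{\max(n,1)}$. Induction now gives
$$R^{W_+}=R^{W_-}\in V_{e(R)}\qquad\text{whenever }e(R)\le2^h.$$
Since all degrees are at most $4/7$, every larger tree has density at most $(4/7)^{2^h}$ in both graphons. This proves the assertions about gaps in Theorem B(ii).

For Theorem C(ii), let $0\le r<h$, and let $u$ be a monomial in symbols of weight less than $2^r$. Lemma 4 applies to $u$ for every $j>r$. Hence $T_+u=T_-u$, and this function is a polynomial in symbols of weight less than $2^{r+1}$. Induction on the height gives $R^{W_+}=R^{W_-}$ for all $R$ of height at most $h$. This proves Theorem C(ii).

### 5.3 Densities in the path model

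The orthonormal sequence
$$1,\ y_0,\ f_1/\sqrt p,\ y_1,\ \dots,\ f_h/\sqrt p,\ y_h$$
spans a subspace invariant under $T_\pm$. By (11), the matrix $M_\pm$ of $T_\pm$ in this basis is tridiagonal. Its diagonal is $(\frac12,0,\dots,0,\pm cb)$ and its off-diagonal is $(c,c\sqrt p,\dots,c\sqrt p)$. In particular, $\mathbb E[y_hT_\pm^i1]=0$ for $i\le2h$.

Let $w=(1,1,p^{1/2},p,\dots,p^h)$. Entrywise, $|M_-|=M_+$ and $M_+w\le\frac47w$. Hence $|\mathbb E[y_hT_\pm^i1]|\le(4/7)^ip^h$ for all $i$. For the path $P$ with $r$ edges, telescoping $T_+^r-T_-^r$ gives
$$t(P,W_+)-t(P,W_-)=2cb\sum_{i+i'=r-1}\mathbb E[y_hT_+^i1]\,\mathbb E[y_hT_-^{i'}1].$$
This vanishes for $r\le4h+2$. For every $r$, its absolute value is at most $2cb\,r(4/7)^{r-1}p^{2h}\le(4h)^{-2h}$. This proves the assertions about gaps in Theorem D(ii).

### 5.4 The distances

Let $S$ be a signed Markov operator; this includes all Markov operators. We use $\Omega,T,\sigma$ from Section 4, and regard $f_j,g_j,y_j$ as functions on both copies of $[0,1]$. Put
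$$\hat S=\begin{pmatrix}0&S\\S^*&0\end{pmatrix},\qquad C=T\hat S-\hat ST=\begin{pmatrix}0&E\\-E^*&0\end{pmatrix},\qquad\mathcal D(u,v)=\langle u,(I-\hat S)v\rangle,$$
and write $\mathcal D(u)=\mathcal D(u,u)$. The form $\mathcal D$ is symmetric and positive semidefinite, and $\mathcal D(1,\cdot)=0$. Moreover,
$$\langle u,Cv\rangle=\mathcal D(u,Tv)-\mathcal D(Tu,v).\tag{12}$$
Multiplication by $\sigma$ commutes with $T$ and anticommutes with $\hat S$. Therefore
$$\mathcal D(\sigma u,v)+\mathcal D(u,\sigma v)=2\langle\sigma u,v\rangle.\tag{13}$$

Define test functions
$$n_0=f_1-p,\qquad n_j=f_{j+1}-g_j\ \ (0<j<h),\qquad n_h=-g_h+\tfrac b2\sigma y_h,$$
and let $\Lambda=\sum_{j=0}^h\langle n_j,Cy_j\rangle$.

**Lemma 5.** In both models,
$$\Lambda\ge c\Big(p+\sum_{j=1}^h\big(\mathcal D(f_j)-\mathcal D(g_j)\big)\Big).$$

*Proof.* By (11), $Ty_j=cz_j$ for $j<h$, and $Ty_h=c(g_h+b\sigma y_h)$. Let $m=\mathbb Eg_h^2$. This equals $p(1-p)^h$ in the tree model and $p$ in the path model. In both cases $m\ge3p/4\ge b^2$.

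Consider first the tree model. The functions $1,f_j,g_j,y_j$ are pairwise orthogonal, with $\mathbb Ef_j^2=p(1-p)^{j-1}$ and $\mathbb Eg_j^2=p(1-p)^j$. So (11) gives
$$Tn_0=-\tfrac p2,\qquad Tn_j=0\ \ (0<j<h),\qquad Tn_h=c\Big(\tfrac b2\sigma g_h+\big(\tfrac{b^2}2-m\big)y_h\Big).\tag{14}$$
By (12),
$$\langle n_0,Cy_0\rangle=c\,\mathcal D(f_1),\qquad\langle n_j,Cy_j\rangle=c\big(\mathcal D(f_{j+1})-\mathcal D(g_j)\big)\quad(0<j<h).$$
Writing $g=g_h$ and $y=y_h$, we also get
$$\tfrac1c\langle n_h,Cy\rangle=-\mathcal D(g)-\tfrac b2\big(\mathcal D(g,\sigma y)+\mathcal D(\sigma g,y)\big)+\tfrac{b^2}2\big(\mathcal D(\sigma y)+\mathcal D(y)\big)+(m-b^2)\mathcal D(y).$$
By (13), the first bracket is $0$ and the second is $4$. The expression is thus at least $2b^2-\mathcal D(g)\ge p-\mathcal D(g)$. Summing over $j$ proves the lemma for the tree model.

In the path model, $Tf_j=cp(y_{j-1}+y_j)$. Each $Tn_j$ equals the expression in (14) plus $cp(y_{j+1}-y_{j-1})$, where $y_{-1}=y_{h+1}=0$. The extra terms contribute $-cp\sum_{j=0}^h\mathcal D(y_{j+1}-y_{j-1},y_j)$ to $\Lambda$. This is $0$ by the symmetry of $\mathcal D$. $\square$

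**End of the proof of Theorem D(ii).** In the path model, Lemma 5 gives $\Lambda\ge cp$. On $\Omega$ we have $\|n_j\|_2^2\le4p$ and $\|y_j\|_2^2=2$. Since $\|C\|=\|E\|$, it follows that $\Lambda\le2h\sqrt{8p}\,\|E\|$. Hence, for every signed Markov $S$,
$$\|E\|\ge\frac{c\sqrt p}{2h\sqrt8}\ge\frac{h^{-3/2}}{160}.\qquad\square$$

**End of the proof of Theorem B(ii).** Use the tree model, and let $S$ be Markov, with coupling $(x,x')\in X\times Y$. Then $\mathcal D(u)=\mathbb E(u(x)-u(x'))^2$, so $\mathcal D(|f_j|)\le\mathcal D(f_j)$.

Put $I_j=\mathbf 1_{\{\tau<j\}}$, so that $g_j=|f_j|+pI_j-p$. The functions $|f_j|$ and $I_j$ are nonnegative and have disjoint supports, so $\mathcal D(|f_j|,I_j)\le0$. Also $\mathcal D(I_j)\le\langle I_j,I_j\rangle\le2hp=1/2$. Therefore
$$\mathcal D(g_j)\le\mathcal D(f_j)+p^2/2,$$
and Lemma 5 gives
$$\Lambda\ge c\Big(p-\frac{hp^2}2\Big)=\frac1{64h}.\tag{15}$$

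To bound $\Lambda$ from above, let $\epsilon_0,\dots,\epsilon_h$ be new independent uniform signs, and put $Z=\sum_j\epsilon_j$ and $\rho=\mathbb E|Z|/(h+1)$. We have $\mathbb EZ^2=h+1$ and $\mathbb EZ^4\le3(h+1)^2$. By Hölder's inequality,
$$\rho\ge(3(h+1))^{-1/2}\ge(6h)^{-1/2}.$$
By symmetry, $\mathbb E_\epsilon\big[\epsilon_j\operatorname{sgn}\sum_i\epsilon_iy_i\big]=\rho y_j$ pointwise. Hence
$$\rho\Lambda=\mathbb E_\epsilon\Big\langle\sum_j\epsilon_jn_j,\ C\operatorname{sgn}\sum_i\epsilon_iy_i\Big\rangle.$$
Pointwise, $\sum_j|n_j|\le1+\frac54+p+\frac b2\le3$. By (1), each of the two blocks of $C$ contributes at most $6\cdot2\cdot\delta_S$. So $\rho\Lambda\le24\delta_S$. Together with (15), this gives
$$\delta_S\ge\frac1{24\cdot64\sqrt6\;h^{3/2}}\ge\frac{h^{-3/2}}{4000}$$
for every Markov $S$. $\square$
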